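\documentclass{amsart}

\title[Descent sets and longest chains]{The Descent Sets of a Labelled Poset Determine Its Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\supp}{\mathrm{supp}}


\begin{document}

\begin{abstract}
Let $(P,\omega)$ be a finite labelled poset. McNamara and Ward asked whether the generating function of its $(P,\omega)$-partitions determines the length of its longest chain. We show that it does, for every labelling, and that the set of descent sets of the linear extensions, without multiplicities, is enough. Indeed, no chain has more than $N$ elements if and only if, for every choice of $N$ directions, some linear extension is a concatenation of $N$ monotone words having these directions. The same set determines which sequences of weak and strict edges occur along the longest chains and, for each sequence, the maximum number of disjoint longest chains which carry it. Containment between two such sets gives inequalities between these invariants. Finally, the height is the only Greene--Kleitman number which is determined by the generating function.
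\end{abstract}

\maketitle

\section{Introduction}

We study what the quasi-symmetric generating function of a labelled poset, defined by Stanley \cite{Sta} and Gessel \cite{Ges}, says about the chains of the poset. Nonisomorphic labelled posets often have the same generating function, and McNamara and Ward began in \cite{MW} the search for the invariants which they must share. They showed that neither the number of minimal elements nor the width is such an invariant, and they asked whether the length of the longest chain is one (\cite{MW} Question 4.4). We prove that the answer is positive.

Two cases were known. The case of natural labellings is \cite{MW} Corollary 4.3; Liu and Weselcouch \cite{LW} then showed that, for these labellings, all the Greene--Kleitman numbers are determined. The case of the posets of skew diagrams follows, as observed in \cite{MW}, from the work of Reiner, Shaw and van Willigenburg \cite{RSW} on skew Schur functions. For arbitrary labellings, the main tool has been the jump sequence of \cite{MW}. Lesnevich and McNamara \cite{LM} showed that it depends only on the support of the generating function in the fundamental basis; see also \cite{McN} for the supports of skew Schur functions. However, the jump counts only the strict edges of a chain, or symmetrically only its weak edges. It does not see the total length of a chain which has edges of both kinds.

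We call {\em height} of a poset the maximum number of elements in a chain. By Mirsky's theorem \cite{Mir}, it is the least number of antichains which cover the poset. Antichains are not visible in the generating function, but two kinds of blocks are: those where the order agrees with the labelling, and those where it is opposite to it. We cut the poset into $N$ successive blocks, and prescribe the kind of each block separately. We show that all the $2^N$ prescriptions can be met if and only if the height is at most $N$ (Theorem \ref{height}). The jump sequences correspond to the two constant prescriptions. Blocks of both kinds have been used together before, in the tableaux of Berele and Regev \cite{BR}, in Stembridge's enriched $P$-partitions \cite{Ste}, and in the oriented paintboxes of Gnedin and Olshanski \cite{GO}. What we add is to choose the prescription according to the chain which is to be detected.

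The method gives more than the height. We call type of a longest chain the sequence of its weak and strict edges. We show that the support determines the types which occur and, for each type, how many elements of each rank are needed to meet all the longest chains of this type (Theorem \ref{cuts}). In the other direction, the result of Liu and Weselcouch extends no further: for arbitrary labellings, no Greene--Kleitman number other than the height is determined by the generating function (Theorem \ref{other}).

Note that all the posets in this article are finite.

\section{Decompositions of special double posets}

\subsection{Special double posets and their supports}

We use the language of Malvenuto and Reutenauer \cite{MR}. A {\em double poset} is a set $E$ with two partial orders $<_1$ and $<_2$. It is {\em special} if $<_2$ is total. In that case, let $n=|E|$ and let $\omega$ be the increasing bijection from $(E,<_2)$ onto $\{1,\ldots,n\}$. Thus a special double poset $\pi=(E,<_1,<_2)$ is the same thing as the poset $(E,<_1)$ with the labelling $\omega$. The words chain, antichain, cover and height always refer to the first order. So does the word {\em ideal}, which means a subset closed downwards. We denote the height by $h(\pi)$.

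A cover $x<_1y$ has {\em sign} $+$ if $x<_2y$, and sign $-$ otherwise. These are the weak and the strict edges of \cite{MW}. A chain $c_1<_1\cdots<_1c_k$ is {\em saturated} if each of its $k-1$ steps is a cover; its {\em type} is the word formed by the signs of these covers, read from the bottom. A chain with $h(\pi)$ elements is called a {\em longest chain}. It is necessarily saturated.

A {\em $\pi$-partition} is a map $f$ from $E$ to the positive integers such that $f(x)\leq f(y)$ for each cover $x<_1y$, the inequality being strict when the sign is $-$. The generating function of $\pi$ is
$$\Gamma(\pi)=\sum_f\prod_{e\in E}x_{f(e)},$$
summed over all $\pi$-partitions. It is the function denoted $K_{(P,\omega)}$ in \cite{MW}.

A {\em linear extension} of $\pi$ is a permutation $\sigma=\omega(e_1)\cdots\omega(e_n)$, where $e_1,\ldots,e_n$ is a listing of $E$ in which $x$ precedes $y$ whenever $x<_1y$. Its descent set is $\Des(\sigma)=\{i:\sigma(i)>\sigma(i+1)\}$. By the theorem of Stanley and Gessel (\cite{Sta,Ges}, see also \cite{MW} Section 2),
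\begin{equation}\label{expansion}
\Gamma(\pi)=\sum_\sigma F_{\Des(\sigma)},
\end{equation}
where the sum is over the linear extensions of $\pi$. Here the $F_S$, for $S\subseteq\{1,\ldots,n-1\}$, are the fundamental quasi-symmetric functions of degree $n$, which are linearly independent. We call {\em support} of $\pi$ the set
$$\supp(\pi)=\{\Des(\sigma):\sigma\mbox{ is a linear extension of }\pi\}.$$
By (\ref{expansion}), it is determined by $\Gamma(\pi)$. Whenever we compare two supports, it is understood that the two posets have the same number of elements.

\subsection{Signed decompositions}

We say that a subset $B$ of $E$ {\em has sign} $+$ if, for $x,y$ in $B$, $x<_1y$ implies $x<_2y$. It {\em has sign} $-$ if $x<_1y$ implies $x>_2y$. An antichain has both signs, and a general subset has neither.

A {\em pattern} is a word $w=w_1\cdots w_N$ on the three letters $+$, $-$ and $*$. A {\em $w$-decomposition} of $\pi$ is a sequence $(B_1,\ldots,B_N)$ of disjoint subsets of $E$, possibly empty, with union $E$, such that:
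\begin{itemize}
\item $B_1\cup\cdots\cup B_i$ is an ideal for each $i$;
\item $B_i$ has sign $w_i$ whenever $w_i\neq *$.
\end{itemize}
Let $\iota(x)$ be the index of the block which contains $x$. The first condition means that $x<_1y$ implies $\iota(x)\leq\iota(y)$. The {\em content} of the decomposition is $(|B_1|,\ldots,|B_N|)$.

A {\em $w$-factorization} of a permutation $\sigma$ is a way of writing the word $\sigma$ as a concatenation $u_1\cdots u_N$ of words, possibly empty, where $u_i$ is increasing if $w_i=+$ and decreasing if $w_i=-$. Its content is the sequence of the lengths of the $u_i$. Note that the existence of a $w$-factorization of a given content depends only on $\Des(\sigma)$.

\begin{prop}\label{transfer}
Let $\pi$ be a special double poset and $w$ a pattern. Then $\pi$ has a $w$-decomposition of content $\gamma$ if and only if some linear extension of $\pi$ has a $w$-factorization of content $\gamma$.
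\end{prop}

Both conditions express that a certain scalar product does not vanish. Following Zelevinsky \cite{Zel} and \cite{MR}, a {\em picture} between two double posets is a bijection such that it and its inverse are both increasing from the first order to the second order. Let $\langle A,B\rangle$ be the number of pictures from $A$ to $B$; it is symmetric in $A$ and $B$. Let $AB$ be the disjoint union of $A$ and $B$, where no element of $A$ is comparable to an element of $B$ for $<_1$, and where $A$ lies below $B$ for $<_2$. We use two results of \cite{MR}, namely the self-duality of the Hopf algebra of double posets and the description of pictures between special ones:

(a) $\langle AB,C\rangle=\sum_I\langle A,I\rangle\langle B,C\setminus I\rangle$, where $I$ runs over the ideals of $C$, and where $I$ and $C\setminus I$ carry the induced orders;

(b) if $A$ and $B$ are special, then $\langle A,B\rangle$ is the number of linear extensions of $A$ whose inverse is a linear extension of $B$.
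\medskip

\noindent{\bf Proof.} We may assume that $\gamma_1+\cdots+\gamma_N=n$. Let $T_i$ be the special double poset with $\gamma_i$ elements whose first order is equal to its second order if $w_i=+$, is opposite to it if $w_i=-$, and has no relations if $w_i=*$. Put $T=T_1\cdots T_N$.

Let $B$ be a subset of $E$ with $\gamma_i$ elements. If $w_i\neq *$, there is exactly one increasing bijection $(T_i,<_1)\rightarrow(B,<_2)$, and it is a picture if and only if $B$ has sign $w_i$. If $w_i=*$, the pictures from $T_i$ to $B$ correspond to the linear extensions of $B$, so that at least one exists. Applying (a) repeatedly, we see that $\langle T,\pi\rangle\neq0$ if and only if $\pi$ has a $w$-decomposition of content $\gamma$.

Now identify $T$ with $\{1,\ldots,n\}$ by its labelling. The inverse of a permutation $\sigma$ is a linear extension of $T$ if and only if $i<_1j$ in $T$ implies $\sigma(i)<\sigma(j)$. This says that $\sigma$ has a $w$-factorization of content $\gamma$. Hence, by (b), $\langle\pi,T\rangle\neq0$ if and only if some linear extension of $\pi$ has such a factorization.
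\hfill $\Box$
\medskip

Concretely, the blocks are the sets of elements whose labels appear in the factors. Conversely, one lists each block by increasing labels, by decreasing labels, or along any of its linear extensions, according to whether its letter is $+$, $-$ or $*$.

\section{The longest chains}

\subsection{The height}

The following result answers the question of McNamara and Ward.

\begin{theorem}\label{height}
Let $\pi$ be a nonempty special double poset and $N\geq0$. The following conditions are equivalent:

(i) $h(\pi)\leq N$;

(ii) for each word $w$ in $\{+,-\}^N$, some linear extension of $\pi$ has a $w$-factorization.
\end{theorem}

Since (ii) is a condition on the support, which is preserved when the support grows, we obtain:

\begin{corollary}\label{answer}
If $\supp(\pi)\subseteq\supp(\pi')$, then $h(\pi)\geq h(\pi')$. In particular, two labelled posets with the same generating function have the same height.
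\end{corollary}

Note that the constant words do not suffice. Let $\pi$ be the chain whose only linear extension is $132$. It has height $3$, although $132$ is a concatenation of two increasing words, and also of two decreasing words. The word of length $2$ for which (ii) fails is $-+$.

Note also that the fundamental basis may not be replaced by the monomial basis. Let $\pi'$ be the poset in which the elements labelled $2$ and $3$ are both covered by the element labelled $1$. Then $\Gamma(\pi)=M_{21}+M_{111}$ and $\Gamma(\pi')=M_{21}+2M_{111}$ involve the same monomials, but $h(\pi')=2$.

The proof rests on two lemmas, which will serve again in the next subsection. Denote by $\bar\epsilon$ the sign opposite to $\epsilon$. To a word $\alpha=\alpha_1\cdots\alpha_{h-1}$ of $h-1$ signs we associate the pattern
$$w(\alpha)=*\ \bar\alpha_1\ *\ \bar\alpha_2\ *\ \cdots\ *\ \bar\alpha_{h-1}\ *$$
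of length $2h-1$. We write a $w(\alpha)$-decomposition as
$$(Z_1,B_1,Z_2,B_2,\ldots,Z_{h-1},B_{h-1},Z_h).$$
Thus $B_i$ has sign $\bar\alpha_i$, and there is no sign condition on $Z_i$. The index $\iota$ is equal to $2i-1$ on $Z_i$ and to $2i$ on $B_i$.

\begin{lemma}\label{obstruction}
Let $(Z_1,B_1,\ldots,Z_h)$ be a $w(\alpha)$-decomposition of $\pi$, and let $c_1<_1\cdots<_1c_h$ be a saturated chain of type $\alpha$. Then $c_j\in Z_j$ for some $j$.
\end{lemma}

\noindent{\bf Proof.} We have $\iota(c_h)\leq 2h-1$. Let $j$ be the least index such that $\iota(c_j)\leq 2j-1$. If $j=1$, then $c_1\in Z_1$. Suppose that $j>1$. By minimality,
$$2j-2\leq\iota(c_{j-1})\leq\iota(c_j)\leq 2j-1.$$
If we had $\iota(c_j)=2j-2$, then $c_{j-1}$ and $c_j$ would both lie in $B_{j-1}$. This is impossible, since $B_{j-1}$ has sign $\bar\alpha_{j-1}$, while the cover $c_{j-1}<_1c_j$ has sign $\alpha_{j-1}$. Hence $\iota(c_j)=2j-1$, that is, $c_j\in Z_j$.
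\hfill $\Box$
\medskip

Call {\em rank} of $x$, denoted $r(x)$, the maximum number of elements in a chain whose greatest element is $x$. Then $x<_1y$ implies $r(x)<r(y)$. Consequently, if $x<_1y$ and $r(y)=r(x)+1$, then $y$ covers $x$. The next lemma shows that, when the height is at most $h$, the chains of type $\alpha$ are the only obstruction.

\begin{lemma}\label{construction}
Suppose that $h(\pi)\leq h$. Let $\alpha$ be a word of $h-1$ signs, and let $Z$ be a subset of $E$ which meets every saturated chain of type $\alpha$. Then $\pi$ has a $w(\alpha)$-decomposition in which $Z_i$ is the set of elements of $Z$ of rank $i$, for $i=1,\ldots,h$.
\end{lemma}

\noindent{\bf Proof.} Say that an element $x$ of rank $i$ is {\em accessible} if there is a saturated chain $c_1<_1\cdots<_1c_i=x$, of type $\alpha_1\cdots\alpha_{i-1}$, which is disjoint from $Z$. In particular, an accessible element is not in $Z$. Define $Z_i$ as in the statement. For $i=1,\ldots,h-1$, let $B_i$ consist of:
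\begin{itemize}
\item the accessible elements of rank $i$;
\item the elements of rank $i+1$ which are neither accessible nor in $Z$.
\end{itemize}
Every element of rank $1$ outside $Z$ is accessible. No element of rank $h$ is accessible, by the hypothesis on $Z$. Since all ranks are at most $h$, each element of $E$ lies in exactly one of the sets $Z_i$, $B_i$.

By construction, $2r(x)-2\leq\iota(x)\leq 2r(x)$ for every $x$. Hence $x<_1y$ implies
$$\iota(x)\leq 2r(x)\leq 2r(y)-2\leq\iota(y),$$
which is the first condition on a decomposition.

For the second one, let $x<_1y$ be two elements of $B_i$. Then $x$ is accessible of rank $i$, and $y$ has rank $i+1$ and is neither accessible nor in $Z$. In particular, $y$ covers $x$. If this cover had sign $\alpha_i$, we could append $y$ to a chain which makes $x$ accessible, and $y$ would be accessible. Therefore the cover has sign $\bar\alpha_i$. This proves that $B_i$ has sign $\bar\alpha_i$.
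\hfill $\Box$
\medskip

\noindent{\bf Proof of theorem.} Let $\alpha$ be a word of $N$ signs and put $\bar\alpha=\bar\alpha_1\cdots\bar\alpha_N$. An $\bar\alpha$-decomposition is the same thing as a $w(\alpha)$-decomposition in which all the $Z_i$ are empty. By Proposition \ref{transfer}, condition (ii) therefore says that such a decomposition exists for every $\alpha$.

Suppose that $h(\pi)\leq N$. Then there is no chain with $N+1$ elements. Hence, for every $\alpha$, Lemma \ref{construction} applies with $h=N+1$ and $Z=\emptyset$. Thus (ii) holds.

Suppose that $h(\pi)>N$. The first $N+1$ elements of a longest chain form a saturated chain; let $\alpha$ be its type. By Lemma \ref{obstruction}, in every $w(\alpha)$-decomposition some $Z_j$ is nonempty. Thus (ii) fails.
\hfill $\Box$
\medskip

Here is a consequence for permutations. Recall that $u\leq v$ in the right weak order of $S_n$ if every pair of letters which appears in decreasing order in $u$ also does so in $v$.

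\begin{corollary}
Let $u\leq v$ in the right weak order of $S_n$. The set of descent sets of the permutations in the interval $[u,v]$ determines the length of the longest common subsequence of the words $u$ and $v$.
\end{corollary}

\noindent{\bf Proof.} On $\{1,\ldots,n\}$, take for $<_2$ the natural order, and put $i<_1j$ if $i$ precedes $j$ in both $u$ and $v$. A permutation lies in $[u,v]$ if and only if it orders in the same way as $u$ and $v$ each pair of letters on which these two words agree. Hence $[u,v]$ is the set of linear extensions of this special double poset, a fact due to Bj\"orner and Wachs \cite{BW}. Its chains are the common subsequences of $u$ and $v$, so that Theorem \ref{height} applies.
\hfill $\Box$

\subsection{The types of the longest chains}

Let $\pi$ have height $h\geq1$, and let $\alpha$ be a word of $h-1$ signs. We call {\em $\alpha$-cut} a subset of $E$ which meets all the longest chains of type $\alpha$. Note that the $i$-th element of a longest chain has rank $i$: its rank is at least $i$, and a greater rank would produce a longer chain.

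\begin{theorem}\label{cuts}
Let $\pi$ be a special double poset of height $h\geq1$, let $\alpha$ be a word of $h-1$ signs, and let $z_1,\ldots,z_h$ be nonnegative integers. The following conditions are equivalent:

(i) some $\alpha$-cut has at most $z_i$ elements of rank $i$, for each $i$;

(ii) some linear extension of $\pi$ has a $w(\alpha)$-factorization in which the factor corresponding to the $i$-th letter $*$ has length at most $z_i$, for each $i$.
\end{theorem}

\noindent{\bf Proof.} By Proposition \ref{transfer}, condition (ii) says that $\pi$ has a $w(\alpha)$-decomposition with $|Z_i|\leq z_i$ for each $i$. If (i) holds, Lemma \ref{construction} provides one. Conversely, given such a decomposition, let $Z$ be the set of elements $x$ such that $x\in Z_{r(x)}$. It has at most $z_i$ elements of rank $i$. Let $c_1<_1\cdots<_1c_h$ be a longest chain of type $\alpha$. By Lemma \ref{obstruction}, we have $c_j\in Z_j$ for some $j$. Since $r(c_j)=j$, this element belongs to $Z$. Thus $Z$ is an $\alpha$-cut.
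\hfill $\Box$
\medskip

Denote by $\nu_\alpha(\pi)$ the maximum number of pairwise disjoint longest chains of type $\alpha$. Denote by $n_{\alpha,i}(\pi)$ the number of elements of rank $i$ which lie on a longest chain of type $\alpha$.

\begin{corollary}\label{types}
Let $\pi$ and $\pi'$ have the same height, and suppose that $\supp(\pi)\subseteq\supp(\pi')$. Then, for all $\alpha$ and $i$,
$$\nu_\alpha(\pi)\geq\nu_\alpha(\pi')\quad\mbox{and}\quad n_{\alpha,i}(\pi)\geq n_{\alpha,i}(\pi').$$
In particular, the generating function of a labelled poset determines the set of types of its longest chains, and all the numbers $\nu_\alpha$ and $n_{\alpha,i}$.
\end{corollary}

\noindent{\bf Proof.} Condition (ii) of Theorem \ref{cuts} passes from $\pi$ to $\pi'$. Hence, for each $\alpha$-cut of $\pi$, there is an $\alpha$-cut of $\pi'$ which has no more elements in any rank. Now $n_{\alpha,i}$ is the least size of an $\alpha$-cut whose elements all have rank $i$. This gives the second inequality.

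For the first one, consider the directed graph on $E$ which has an arc from $x$ to $y$ when $x<_1y$, $r(y)=r(x)+1$ and this cover has sign $\alpha_{r(x)}$. Its paths from rank $1$ to rank $h$ are exactly the longest chains of type $\alpha$. By Menger's theorem \cite{Men}, the maximum number of vertex-disjoint paths between two sets of vertices is equal to the least size of a set of vertices which meets all these paths. Thus $\nu_\alpha$ is the least size of an $\alpha$-cut, and the first inequality follows.

The last assertion follows from these inequalities and from Corollary \ref{answer}, since $\alpha$ is the type of a longest chain if and only if $\nu_\alpha\neq0$.
\hfill $\Box$
\medskip

Take for example the two posets of \cite{MW} Figure 1.1. Writing each element as its label, the covers of the first one are
$$1<_12,\quad 1<_14,\quad 3<_12,\quad 3<_14,\quad 2<_15,$$
and those of the second one are
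$$2<_11,\quad 2<_13,\quad 1<_14,\quad 3<_15.$$
In both cases there are six linear extensions, with descent sets
$$\{1\},\quad\{2\},\quad\{3\},\quad\{1,3\},\quad\{1,4\},\quad\{2,4\}.$$
A permutation in $S_5$ with descent set $\{1\}$ has a $w$-factorization for $w=++$ and for $w=-+$. None of the six sets allows one for $w=--$ or for $w=+-$. Accordingly, both posets have height $3$, and their longest chains have the opposite types $++$ and $-+$. These chains are $1,2,5$ and $3,2,5$ in the first poset, and $2,3,5$ and $2,1,4$ in the second.

\subsection{The other Greene--Kleitman numbers}

For $k\geq1$, let $c_k(\pi)$ be the maximum size of a union of $k$ chains, and let $a_k(\pi)$ be the maximum size of a union of $k$ antichains; see \cite{Gre,GK}. Thus $c_1$ is the height and $a_1$ is the width. Recall that all these numbers are determined by $\Gamma(\pi)$ among naturally labelled posets \cite{LW}. For arbitrary labellings, Corollary \ref{answer} is the only statement of this kind.

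\begin{theorem}\label{other}
(i) For each $k\geq2$, there are two special double posets with the same generating function and different values of $c_k$.

(ii) For each $k\geq1$, there are two special double posets with the same generating function and different values of $a_k$.
\end{theorem}

The case $k=1$ of (ii) is already in \cite{MW}. We derive all the cases from one equality between ribbon Schur functions, due to Billera, Thomas and van Willigenburg \cite{BTW}, whose short proof we include.

To a word $t$ of length $n-1$ on the letters $U$ and $D$, associate the following special double poset on $\{1,\ldots,n\}$, also denoted $t$. The second order is the natural one. The first order is generated by $i<_1i+1$ if $t_i=U$, and by $i+1<_1i$ if $t_i=D$. Let
$$\rho=DUDDUUDU,\qquad\rho'=DUUDUDDU.$$
Their first orders are respectively given by
$$1>_12<_13>_14>_15<_16<_17>_18<_19,$$
$$1>_12<_13<_14>_15<_16>_17>_18<_19.$$

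\begin{lemma}\label{fences}
One has $\Gamma(\rho)=\Gamma(\rho')$, and both posets have height $3$. Moreover:

(i) $\rho'$ has two disjoint chains with $3$ elements, and $\rho$ has not;

(ii) $\rho'$ has an antichain with $5$ elements, and $\rho$ has not.
\end{lemma}

\noindent{\bf Proof.} A $t$-partition is a map $f$ such that $f(i)\leq f(i+1)$ if $t_i=U$, and $f(i)>f(i+1)$ if $t_i=D$. Comparing the last value of an $s$-partition with the first value of a $t$-partition, we obtain
$$\Gamma(s)\Gamma(t)=\Gamma(sUt)+\Gamma(sDt)$$
for any words $s,t$. Take $s=DU$ and $t=sUs$. Then $\rho=sDt$, $\rho'=tDs$ and $sUt=tUs$. Hence
$$\Gamma(\rho)=\Gamma(s)\Gamma(t)-\Gamma(sUt)=\Gamma(t)\Gamma(s)-\Gamma(tUs)=\Gamma(\rho').$$

The longest chains of $\rho$ are $\{3,4,5\}$ and $\{5,6,7\}$, which meet. Those of $\rho'$ are $\{2,3,4\}$ and $\{6,7,8\}$, which are disjoint. Finally, $\{1,3,5,7,9\}$ is an antichain of $\rho'$, whereas $\rho$ is the union of the four chains $\{1,2\}$, $\{3,4,5\}$, $\{6,7\}$ and $\{8,9\}$.
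\hfill $\Box$
\medskip

Note that each of $\rho$ and $\rho'$ has one longest chain of type $++$ and one of type $--$, in agreement with Corollary \ref{types}. The lemma shows that the types must be kept separate in that corollary: the generating function determines neither the maximum number of disjoint longest chains of all types together, nor the number of elements which lie on them.
\medskip

\noindent{\bf Proof of theorem.} (i) Let $C$ be a naturally labelled disjoint union of $k-2$ chains with $3$ elements each. The generating function of a disjoint union is the product of the generating functions, so that $\Gamma(\rho C)=\Gamma(\rho'C)$. Both posets have height $3$. Hence $c_k\leq3k$, with equality if and only if there are $k$ disjoint chains with $3$ elements. By Lemma \ref{fences} (i), equality holds for $\rho'C$ and not for $\rho C$.

(ii) Let $A$ be a naturally labelled ordinal sum of $k-1$ antichains with $5$ elements each. Form $\pi$ from $\rho$, and $\pi'$ from $\rho'$, by placing $A$ above all the old elements for both orders. A linear extension of $\pi$ is a linear extension of $\rho$ followed by one of $A$, with shifted labels, and there is no descent at the junction. The same holds for $\pi'$. By (\ref{expansion}) and Lemma \ref{fences}, the linear extensions of $\rho$ and $\rho'$ have the same multiset of descent sets. Therefore $\Gamma(\pi)=\Gamma(\pi')$.

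By Lemma \ref{fences} (ii), $\pi'$ has $k$ disjoint antichains with $5$ elements, so that $a_k(\pi')\geq5k$. An antichain of $\pi$ is contained either in $\rho$ or in one of the $k-1$ antichains which were added. Hence it has at most $5$ elements, and only $k-1$ antichains of $\pi$ have exactly $5$. Thus $a_k(\pi)<5k$.
\hfill $\Box$

\begin{thebibliography}{99}

\bibitem{BR} A. Berele, A. Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.

\bibitem{BTW} L. J. Billera, H. Thomas, S. van Willigenburg, Decomposable compositions, symmetric quasisymmetric functions and equality of ribbon Schur functions, Adv. Math. 204 (2006), 204--240.

\bibitem{BW} A. Bj\"orner, M. L. Wachs, Permutation statistics and linear extensions of posets, J. Combin. Theory Ser. A 58 (1991), 85--114.

\bibitem{Ges} I. M. Gessel, Multipartite $P$-partitions and inner products of skew Schur functions, Contemp. Math. 34 (1984), 289--317.

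\bibitem{GO} A. Gnedin, G. Olshanski, Coherent permutations with descent statistic and the boundary problem for the graph of zigzag diagrams, Int. Math. Res. Not. (2006), Art. ID 51968.

\bibitem{Gre} C. Greene, Some partitions associated with a partially ordered set, J. Combin. Theory Ser. A 20 (1976), 69--79.

\bibitem{GK} C. Greene, D. J. Kleitman, The structure of Sperner $k$-families, J. Combin. Theory Ser. A 20 (1976), 41--68.

\bibitem{LM} N. R. T. Lesnevich, P. R. W. McNamara, Positivity among $P$-partition generating functions, Ann. Comb. 26 (2022); corrected version, arXiv:2006.10087.

\bibitem{LW} R. I. Liu, M. Weselcouch, $P$-partition generating function equivalence of naturally labeled posets, J. Combin. Theory Ser. A 170 (2020); arXiv:1807.02865.

\bibitem{MR} C. Malvenuto, C. Reutenauer, A self-dual Hopf algebra on double partially ordered sets, arXiv preprint (2009); published as: A self paired Hopf algebra on double posets and a Littlewood--Richardson rule, J. Combin. Theory Ser. A 118 (2011), 1322--1333.

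\bibitem{McN} P. R. W. McNamara, Comparing skew Schur functions: a quasisymmetric perspective, J. Comb. 5 (2014), 51--85.

\bibitem{MW} P. R. W. McNamara, R. E. Ward, Equality of $P$-partition generating functions, Ann. Comb. 18 (2014), 489--514; arXiv:1210.2412.

\bibitem{Men} K. Menger, Zur allgemeinen Kurventheorie, Fund. Math. 10 (1927), 96--115.

\bibitem{Mir} L. Mirsky, A dual of Dilworth's decomposition theorem, Amer. Math. Monthly 78 (1971), 876--877.

\bibitem{RSW} V. Reiner, K. M. Shaw, S. van Willigenburg, Coincidences among skew Schur functions, Adv. Math. 216 (2007), 118--152.

\bibitem{Sta} R. P. Stanley, Ordered structures and partitions, Mem. Amer. Math. Soc. 119 (1972).

\bibitem{Ste} J. R. Stembridge, Enriched $P$-partitions, Trans. Amer. Math. Soc. 349 (1997), 763--788.

\bibitem{Zel} A. V. Zelevinsky, A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence, J. Algebra 69 (1981), 82--94.

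\end{thebibliography}

\end{document}
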